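\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, mathrsfs, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
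\newcommand{\CX}{\mathcal{X}}
\newcommand{\SP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fal}{\mathrm{Fal}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\Spd}{\mathrm{Spd}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Spf}{\mathrm{Spf}\,}
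\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hodge}{\underline\omega_{\CA}}

\begin{document}
\title{Explicit Kodaira--Spencer map over\\ Shimura varieties of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper computes the determinant of the Kodaira--Spencer map over a Shimura variety of Hodge type, at the finite places and at the infinite places. The model for the result is a theorem of Yuan \cite[Theorem 1.1]{Yua}. Over the Shimura curve of an indefinite quaternion algebra $B/\QQ$, and at the primes of maximal level, he proves that the canonical map $\hodge^{\otimes2}\to\omega^{\otimes2}$ has image $d_B\,\omega^{\otimes2}$, and he proves that it is an isometry. We give one formula, in terms of roots, for every datum of Hodge type, every parahoric level and every prime. The prime $2$ and the primes of wild ramification are included.

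Let $(G,X)$ be a Shimura datum of Hodge type, with reflex field $E$ and $d=\dim X>0$. Fix a symplectic embedding. Let $V$ be the dual of the symplectic representation, and put $2g=\dim V$. A point $h\in X$ gives a polarized Hodge structure $V_\CC=V^{1,0}\oplus V^{0,1}$. Denote by $\mu$ the cocharacter of weight $1$ on $V^{1,0}$ and weight $0$ on $V^{0,1}$; it is the inverse of the usual Hodge cocharacter.

Write $\fg=\Lie(G)$, and write $\beta_N$ for the trace form of a representation $N$. If $G^\ad$ is $\QQ$-simple, there is a positive rational number $c$ such that
\begin{equation}\label{ratio}
\beta_\fg=c\,\beta_V\quad\text{on }\fg^\der.
\end{equation}
To simplify the statements we assume \eqref{ratio} for now. The assumption is removed in Theorem \ref{general}.

Let $U=\prod_pU_p$ be an open compact subgroup of $G(\mathbb A_f)$, and let $n$ be the product of the primes at which $U_p$ is not quasi-parahoric in the sense of \cite{DHKZ}. Parahoric subgroups and maximal compact subgroups are all quasi-parahoric. The Shimura variety $X_U$ has a canonical integral model $\CX_U$ over $O_E[1/n]$, which is a normal and flat Deligne--Mumford stack \cite{PR1,DHKZ}. Denote its relative dualizing sheaf by $\omega_{\CX_U}$. Tensor powers of this sheaf are understood to be reflexive.

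Let $K\subset\End(V)$ be the $\QQ$-algebra generated by the connected center of $G$. Fix an $O_K$-lattice $\Lambda\subset V$ which is stable under $U$, and stable under the parahoric group scheme $\CG$ attached to $U_p$ for each $p\nmid n$. Such lattices always exist, and no self-duality is required. We obtain an abelian scheme $\CA$ over $\CX_U$ whose complex fibers have $H^1$ modelled on $\Lambda$. Put
$$
\CH=H^1_\dR(\CA/\CX_U),\qquad \hodge=\det\Fil^1\CH .
$$

In general the \emph{Hodge bundle} $\hodge$ contains a flat part coming from the center, which we have to split off. For $\tau:K\to\overline E$, let $V_\tau$ be the eigenspace, let $n_\tau=\dim V_\tau$, and let $r_\tau n_\tau$ be the dimension of the part of $V_\tau$ of weight $1$ for $\mu$. Put $\CH_\tau=\CH\otimes_{O_K,\tau}O_{\overline E}$, and let $\fa_{\tau\tau'}$ be the ideal generated by the $\tau(x)-\tau'(x)$ with $x\in O_K$. Define
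$$
\CD=\fr\cdot\bigotimes_\tau\det(\CH_\tau)^{\otimes(r_\tau-1/2)},\qquad
\fr=\prod_{\tau\neq\tau'}\fa_{\tau\tau'}^{\,n_\tau(r_\tau-r_{\tau'})^2/4},
$$
where the product is over ordered pairs. The expression is invariant under $\Gal(\overline E/E)$, so by taking norms it defines a $\QQ$-line bundle over $\CX_U$. If every $r_\tau$ equals $1/2$, as happens for symplectic groups, spinor groups over $\QQ$ and unitary groups of balanced signature, then $\CD$ is trivial and $c=4d/g$.

We give $\CD$ the Hodge metric of the polarization. The bundle $\hodge$ has the \emph{Faltings metric}
$$
\|\eta\|_\Fal^2=\frac1{(2\pi)^g}\left|\int_{\CA_x(\CC)}\eta\wedge\overline\eta\right|.
$$
To normalize the \emph{Petersson metric} on $\omega_{\CX_U}$, let $h\in X$ and take a maximal torus of $G_\RR$ through which $h$ factors. For each root $\alpha$ with $\pair{\alpha,\mu}=1$, choose a root vector $X_\alpha$ with $[X_\alpha,\overline X_\alpha]=\alpha^\vee$. The $\overline X_\alpha$ form a basis of the tangent space $\fg_\CC/\Fil^0$ at $h$, and we declare that the wedge product of the dual basis has norm $1$. On the upper half plane this reads $\|dz\|_\Pet=2\,\mathrm{Im}(z)$. It also agrees with the normalizations of \cite{Guo1,Guo2}.

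The Gauss--Manin connection gives the \emph{Kodaira--Spencer map}
$$
T_{X_U/E}\lra \CH om(\Fil^1\CH,\CH/\Fil^1\CH)|_{X_U}.
$$
In \S\ref{sec map} we derive from it a canonical isomorphism of $\QQ$-line bundles over the generic fiber,
$$
\psi:(\hodge\otimes\CD^{-1})^{\otimes c}|_{X_U}\lra\omega_{X_U}^{\otimes2}.
$$

The divisor of $\psi$ is described by the following local invariants. Fix $p\nmid n$. Put $k=\overline{\mathbb F}_p$, $W=W(k)$ and $L=W[1/p]$, and fix an embedding $E\to\overline L$. Let $S$ be a maximal split torus of $G_L$ which is defined over $\QQ_p$ and whose apartment contains the facet of $\CG$. Its centralizer $T$ is a maximal torus. For a root $\alpha$ of $T_{\overline L}$, let $L_\alpha$ be its field of definition over $L$, and set
$$
\Delta_\alpha=\frac{\delta_\alpha+s_\alpha+\epsilon_\alpha}{[L_\alpha:L]}.
$$
The three terms are as follows.
\begin{enumerate}[(1)]
\item $\delta_\alpha$ is the exponent of the different of $L_\alpha/L$.
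\item If $2\alpha|_S$ is the restriction of a root $\alpha'$, then $L_\alpha/L_{\alpha'}$ is quadratic, and $s_\alpha+1$ is the exponent of its different. Otherwise $s_\alpha=0$. In particular, $s_\alpha=0$ for odd $p$.
\item $\epsilon_\alpha=0$ if $\alpha|_S$ is a root of the reductive quotient of $\CG_k$, and $\epsilon_\alpha=1$ if not.
\end{enumerate}

Next put $\fl=\Lie(\CG_W)$. Choose a special parahoric group scheme over $W$ in the same apartment. Let $\fl^0$ be its Lie algebra, and let $\Lambda^0\subset V_L$ be any lattice stable under it. Define
$$
\rho_\Lambda=\sum_{a\in X^*(S)}\big(c\,[\Lambda^0_a:\Lambda_a]-[\fl^0_a:\fl_a]\big)\,a .
$$
Here the subscript $a$ denotes a weight space over $W$, and $[M:M']$ is the length of $M/(M\cap M')$ minus the length of $M'/(M\cap M')$.

Finally, let $\Sigma$ be the set of conjugates $\lambda\in X_*(T)$ of $\mu$ which are dominant for some Borel subgroup of $G_L$ containing $T$. Write $\lambda=\lambda_0+\mu_Z$ for the decomposition in $X_*(T)_\QQ$ into a derived part and a central part. A bar over a cocharacter denotes its average under $\Gal(\overline L/L)$. Every irreducible component of the geometric fiber $\CX_{U,k}$ has a \emph{type} $\lambda\in\Sigma$, which records the Kottwitz--Rapoport stratum of its generic point; see Lemma \ref{dense}.

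Our main theorem is as follows.

\begin{thm}\label{KS}
Let $p\nmid n$, and let $Z$ be an irreducible component of $\CX_{U,k}$ of type $\lambda$. At the generic point of $Z$, the image of $(\hodge\otimes\CD^{-1})^{\otimes c}$ under $\psi$ is $p^{m(\lambda)}\omega_{\CX_U}^{\otimes2}$, where
$$
m(\lambda)=\sum_{\pair{\alpha,\lambda}=1}\Delta_\alpha+\pair{\rho_\Lambda,\overline\lambda_0}.
$$
The last term vanishes, for every $\Lambda$, if $U_p$ is a maximal compact subgroup or if $\CG(\ZZ_p)$ is a maximal parahoric subgroup. Furthermore, $\psi$ is an isometry for the Faltings, Hodge and Petersson metrics.
\end{thm}

Since $\CX_U$ is normal, the theorem determines the image of $\psi$ over all of $\CX_U$.

The closest earlier results are those of Guo, who extends Yuan's theorem to Hilbert--Siegel and twisted Hilbert modular varieties in \cite{Guo1}, and to PEL data of type C and of type A with balanced signature in \cite{Guo2}. In \cite{Guo2} the lattice is self-dual and free over a maximal order, the level at $p$ is its stabilizer, and $2$ and the primes ramified in the center are inverted. Guo finds there that the multiplicity can depend on the component, and Example \ref{ex PEL} recovers his coefficients. Other related results are due to Yuan--Zhang \cite{YZ} and Zhao \cite{Zha} for quaternionic Shimura varieties, and to Diamond \cite{Dia} for Hilbert modular varieties of Iwahori level.

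As in \cite{Yua}, the theorem yields a comparison of heights, and no prime has to be discarded. For example, let $B$ be a totally indefinite division quaternion algebra over any totally real field $F$. At maximal level the image of $\psi$ over $\ZZ$ is $d_F\,\mathrm N(d_B)\,\omega_{\CX_U}^{\otimes2}$, and the two normalized heights of $\CX_U$ differ by $\frac12\log(d_F\,\mathrm N(d_B))$. See Example \ref{ex quaternion} and Theorem \ref{height}.

\begin{remark}
We do not treat the primes dividing $n$. There one can normalize a model of maximal level in $X_U$. The divisor of $\psi$ is then the pull-back of the above divisor plus the different of the covering, and we do not compute this different.
\end{remark}

The sections are arranged as follows. In \S\ref{sec Shimura}, we recall what we need about integral models and construct $\psi$. In \S\ref{sec deformation}, we show that the tangent lattice at a general point of $Z$ is $\fl/\Fil^0$. In \S\ref{sec image}, we deduce the formula for $m(\lambda)$. The main point there is that the two sides carry ramification terms quadratic in $\lambda$, and these cancel. The metrics are compared in \S\ref{sec metric}. In \S\ref{sec examples}, we give examples, compare heights, and remove the assumption \eqref{ratio}.

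\section{Shimura varieties and the canonical map}\label{sec Shimura}

In this section, we collect the results on integral models that we quote, and then define $\psi$. We use $\QQ$-line bundles as in \cite[\S2.2]{Yua}. Isomorphisms between them are taken up to roots of unity, so signs play no role.

\subsection{Integral models}\label{sec models}

Keep $p\nmid n$ and the notation of the introduction. Let $v$ be the valuation of $\overline L$ with $v(p)=1$. Let $O$ be the ring of integers of $EL$, let $\pi$ be a uniformizer, and let $\CE(u)\in W[u]$ be its minimal polynomial, of degree $e$. Let $\CT\subset\CG_W$ be the connected N\'eron model of $T$. A cocharacter $\lambda\in\Sigma$ is defined over $EL$, because it is the only dominant member of its conjugacy class. Its norm extends to a homomorphism
$$
r_\lambda:\Res_{O/W}\Gm\lra\CT .
$$

The canonical model at $p$ exists by \cite[Theorem 4.5.2]{PR1} and \cite[Theorem 4.2.3]{DHKZ}. It is the normalization of a Siegel moduli space in $X_U$. One Siegel space serves for almost all $p$, so these models glue to $\CX_U$. Replacing $U_p$ by $\CG(\ZZ_p)$ and shrinking $U^p$ gives a finite \'etale cover \cite[\S4]{DHKZ}. Hence for local questions we may assume that $U_p=\CG(\ZZ_p)$ and that $\CX=\CX_U\otimes O$ is a scheme.

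The abelian scheme over $X_U$ attached to $\Lambda$ extends to $\CX_U$. Indeed, $(\CA\times\CA^t)^4$ extends by Zarhin's trick and the functoriality of canonical models \cite[Corollary 4.1.10]{DHKZ}, and idempotent endomorphisms extend over a normal base. The bundle $\CH$ is locally projective over $O_K\otimes\CO_{\CX_U}$, since the crystalline cohomology of each closed fiber is torsion-free. Thus the $\CH_\tau$ are vector bundles.

The Hodge tensors define the de Rham $G$-torsor over $X_U$. Its points are called \emph{frames}. A representation $N$ of $G$ gives a $p$-adic local system $\mathbb L_N$ and a filtered bundle with connection $H_N$, and $H_V=\CH|_{X_U}$.

We will use four facts. The letter $\varphi$ denotes Frobenius.

\begin{enumerate}[(F1)]
\item Let $\BM$ be the local model over $\Spd O$, that is, the closure of the Schubert variety of $\mu^{-1}$ in the Beilinson--Drinfeld Grassmannian of $\CG$. Its special fiber is a perfect projective scheme $\BM_k$ with $\BM_k(k)\subset G(L)/\CG(W)$. The orbits of the points $r_\lambda(\pi)^{-1}$, for $\lambda\in\Sigma$, are open in $\BM_k$, and their union is dense \cite[Theorem 6.16]{AGLR}.

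\item The scheme $\CX$ carries a $\CG$-shtuka $\SP$ bounded by $\BM$. Over the generic fiber, the completions of $\SP$ and $\varphi^*\SP$ along the leg give, for every $N$, the two lattices
$$
\mathbb L_N\otimes\BB_\dR^+,\qquad (H_N\otimes\CO\BB_\dR^+)^{\nabla=0}
$$
of the de Rham comparison theorem; see \cite[\S2.6, \S4.1]{PR1}, \cite[\S\S7--8]{Sch} and \cite[\S2.3]{CS}. Over the perfection of $\CX_k$, the shtuka is a $\CG$-torsor over the Witt vectors with a Frobenius \cite{Gut}. At $x\in\CX(k)$ this Frobenius is an element $b\in G(L)$, defined up to $\varphi$-conjugation by $\CG(W)$, and $b^{-1}$ gives a point of $\BM_k$.

\item Let $x$ and $b$ be as above, and put $R=\widehat\CO_{\CX,x}$. Let $\Spa(P,P^+)$ be an affinoid perfectoid space over $k$ with an untilt over $O$, cut out by $\xi\in W(P^+)$. Define
\begin{align*}
\CL_b(P)&=\{B\in\CG(W(P^+)[1/\xi]):\ B\equiv b\bmod[\varpi],\ B^{-1}\text{ gives a point of }\BM\},\\
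\Gamma(P)&=\{h\in\CG(W(P^+)):\ h\equiv1\bmod[\varpi]\},
\end{align*}
where the pseudo-uniformizer $\varpi$ may depend on $B$ or $h$. There is a map $\CL_b\to\Spd R$ which is a $\Gamma$-torsor in the v-topology for the action $B\mapsto hB\varphi(h)^{-1}$. Along this map, $\SP$ becomes the trivial torsor with Frobenius $B$. Over $\Spd R$ the shtuka has a framing by $b$. For $B\in\CL_b(P)$, it is the unique $\Phi\equiv1\bmod[\varpi]$, defined near $[\varpi]=0$, with $B\varphi(\Phi)=\Phi b$. Finally, $B\mapsto B^{-1}$ is a v-cover of the completion of $\BM$ at $b^{-1}$.

This combines the axiom of canonical models which identifies $\Spd R$ with a completion of an integral local Shimura variety \cite[Conjecture 4.2.2(c)]{PR1} with Gleason's theorem \cite[Theorem 3]{Gle}, in the form of \cite[\S3.6]{PR2}.

\item Let $C$ be the completion of $\overline L$, and let $s\in\CX(O)$. Suppose that the shtuka at the $C$-point of $s$ is identified with the trivial torsor with Frobenius $B\in\CG(W(O_C^\flat)[1/\xi])$. Then the frame $V_C\to s^*\CH\otimes C$ given by (F2) maps $\Lambda\otimes O_C$ onto $s^*\CH\otimes O_C$.

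Indeed, the Frobenius pull-back of $(\Lambda\otimes W(O_C^\flat),B)$ is the Breuil--Kisin--Fargues module of the pair $(H^1_{\text{\'et}},H^1_\dR\otimes B_\dR^+)$ of $\CA_s$ \cite[Theorem 4.28]{BMS}. As the cohomology of an abelian scheme is torsion-free, the de Rham specialization of this module is the integral de Rham cohomology \cite[Theorem 8.7]{CK}.
\end{enumerate}

We say that $x\in\CX(k)$ has \emph{type} $\lambda\in\Sigma$ if $b\in\CG(W)r_\lambda(\pi)\CG(W)$. By (F1) and (F2), these are the closed points of an open subset $\CX_k^\lambda$ of $\CX_k$. An irreducible component has type $\lambda$ if it meets $\CX_k^\lambda$.

\begin{lem}\label{dense}
The union of the $\CX_k^\lambda$ is dense in $\CX_k$.
\end{lem}

\begin{proof}
Let $x\in\CX(k)$. By (F1), there are a complete algebraically closed field $C$ of characteristic $p$ and a map $\Spec O_C\to\BM_k$ which sends the closed point to $b^{-1}$ and the generic point into the orbit of some $r_\lambda(\pi)^{-1}$. By (F3), it lifts to $\CL_b(C)$ after enlarging $C$. The image of the lift in $\Spd R$ is a local homomorphism $R\to O_C$ whose generic point lies in $\CX_k^\lambda$. So $x$ is in the closure of $\CX_k^\lambda$.
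\end{proof}

\subsection{The canonical map}\label{sec map}

In this subsection, $T$ is any maximal torus of $G$ over an algebraically closed field $F$ of characteristic $0$. Let $\CW$ be its Weyl group, and put $Y=X_*(T\cap G^\der)_\QQ$. For a representation $N=\bigoplus_\chi N_\chi$ of $T$ and $\nu\in X_*(T)_\QQ$, define the $\QQ$-line
$$
\ell_N(\nu)=\bigotimes_\chi\det(N_\chi)^{\otimes\pair{\chi,\nu}}.
$$
It is additive in $\nu$, and $T$ acts on it by the rational character $\beta_N(\nu,\cdot)$. The center of $\fg$ is orthogonal to $\fg^\der$ for every trace form of $G$. So by \eqref{ratio}, for $\nu\in Y$ the torus acts by the same character on $\ell_V(\nu)^{\otimes c}$ and on $\ell_\fg(\nu)$. Therefore $w\in\CW$ carries an isomorphism between these two lines to an isomorphism between the lines for $w\nu$.

\begin{lem}\label{normalization}
There is a unique family of isomorphisms $\psi_\nu:\ell_V(\nu)^{\otimes c}\to\ell_\fg(\nu)$, for $\nu\in Y$, such that $\psi_{\nu+\nu'}=\psi_\nu\otimes\psi_{\nu'}$ and $w\psi_\nu=\psi_{w\nu}$.
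\end{lem}

\begin{proof}
The additive families form a torsor under the $\QQ$-vector space $\Hom(Y,F^\times\otimes\QQ)$. The finite group $\CW$ acts affinely on this torsor, so it has a fixed point by averaging. The fixed point is unique because $Y^\CW=0$.
\end{proof}

By uniqueness, the family is compatible with conjugation in $G$ and with change of $F$. The two lines depend only on the gradings defined by $\nu$, and so does $\psi_\nu$. Indeed, two maximal tori containing $\nu$ are conjugate under the centralizer of $\nu$. This group is connected, so it acts on both lines by the same character, as $T$ does.

Now let $\lambda=\lambda_0+\mu_Z\in X_*(T)$ be conjugate to $\mu$, and write $V^i$ and $\fg^i$ for its weight spaces. Since $\lambda_0$ has trace $0$ on $V_\tau$, the weight of $\mu_Z$ on $V_\tau$ is $r_\tau$. Hence
\begin{equation}\label{lines}
\ell_V(\lambda_0)=\det V^1\otimes\bigotimes_\tau\det(V_\tau)^{\otimes(-r_\tau)},\qquad
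\ell_\fg(\lambda_0)=\det\fg^1\otimes(\det\fg^{-1})^{-1}.
\end{equation}
The line $\det\fg^1\otimes\det\fg^{-1}$ has the generator
\begin{equation}\label{chevalley}
\bigotimes_{\pair{\alpha,\lambda}=1}X_\alpha\otimes X_{-\alpha},\qquad [X_\alpha,X_{-\alpha}]=\alpha^\vee,
\end{equation}
which is independent of $T$ for the same reason as before. Dividing $\psi_{\lambda_0}$ by it, we obtain
\begin{equation}\label{fiber map}
\ell_V(\lambda_0)^{\otimes c}\lra\det(\fg/\Fil^0_\lambda)^{\otimes(-2)},
\end{equation}
where $\Fil^i_\lambda$ is the sum of the weight spaces of weight at least $i$.

Two cocharacters defining the same filtration are conjugate under a unipotent group which acts trivially on the graded pieces. So \eqref{fiber map} depends only on the filtration. These maps form a $G$-equivariant isomorphism of $\QQ$-line bundles over the flag variety. It is Galois invariant, hence defined over $E$.

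Twist this isomorphism by the de Rham torsor. The trace map trivializes $\det\CH=H^{2g}_\dR(\CA/\CX_U)$, so by \eqref{lines} the source becomes $(\hodge\otimes\CD^{-1})^{\otimes c}$. The Borel embedding of $X$ is an open immersion, so the Kodaira--Spencer map is an isomorphism $T_{X_U/E}\to H_\fg/\Fil^0$, and the target becomes $\omega_{X_U}^{\otimes2}$. The resulting map is $\psi$.

\section{Tangent lattices from deformation theory}\label{sec deformation}

Here we prove an integral form of the Kodaira--Spencer isomorphism. It takes the place of the deformation theory of PEL structures used in \cite{Yua,Guo2}. Let $C_p$ be the completion of $\overline L$. Filtrations on lattices are the induced, saturated ones.

\begin{thm}\label{deformation}
Let $x\in\CX(k)$ have type $\lambda$. Then $\CX$ is smooth over $O$ at $x$. There are a section $s\in\CX(O)$ through $x$ and a frame at $s$ over $C_p$, under which
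\begin{enumerate}[(1)]
\item the Hodge filtration is $\Fil_\lambda$;
\item $s^*\CH\otimes O_{C_p}$ is $\Lambda\otimes O_{C_p}$;
\item the Kodaira--Spencer map identifies $s^*T_{\CX/O}\otimes O_{C_p}$ with $(\fl\otimes O_{C_p})/\Fil^0_\lambda$.
\end{enumerate}
\end{thm}

The smoothness is known whenever a local model diagram is available, as in \cite{KP,KPZ}. We do not use such a diagram. Instead we write down a versal Frobenius matrix, following an idea of Faltings \cite[\S7]{Fal} which is also used in \cite{KP} and, for reductive $\CG$, in \cite{Ito}.

\subsection{Root groups and the torus}\label{sec BT}

We first recall the structure of $\CG_W$ from \cite[\S\S4.1--4.3, \S4.6]{BT}. Fix a Chevalley--Steinberg system, take the corresponding point as the origin of the apartment, and let $y$ be a point of the facet of $\CG$. The roots $\alpha$ restricting to a given root $a$ of $S$ form one Galois orbit, and we write $L_a$ and $s_a$ for $L_\alpha$ and $s_\alpha$. For nondivisible $a$, the root group $\CU_a\subset\CG_W$ is described as follows.
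\begin{enumerate}[(a)]
\item If $2a$ is not a root, then $\CU_a$ is the affine space of the lattice of $z\in L_a$ with $v(z)\geq-a(y)$.
\item If $2a$ is a root, then $\CU_a(L)=\{(z,w)\in L_a^2:w+\overline w=z\overline z\}$, where the bar is the conjugation over $L_{2a}$. Choose $\zeta\in L_a$ of maximal valuation with $\zeta+\overline\zeta=1$. The formula for the trace of an ideal gives $v(\zeta)=-s_a/[L_a:L]$. Put $z'=w-\zeta z\overline z$, which has trace $0$. As a scheme, $\CU_a$ is the affine space of the lattice
$$
v(z)\geq-a(y)-\tfrac12v(\zeta),\qquad v(z')\geq-2a(y).
$$
\end{enumerate}
In both cases $T$ acts linearly in these coordinates. The coordinate $z$ parametrizes $\fl_a$, and $z'$ parametrizes $\fl_{2a}$. A root of $S$ is a root of the reductive quotient exactly when the corresponding bound is attained.

Put $\fn=\bigoplus_{a\neq0}\fl_a$. The big cell is thus an open immersion of schemes
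\begin{equation}\label{cell}
j:\CT\times\fn\lra\CG_W,\qquad z'\,j(z,Y)\,z'^{-1}=j(z,\Ad(z')Y)\quad(z,z'\in\CT),
\end{equation}
whose differential at $(1,0)$ is the identity.

Moreover, each $\fl_a$ is free of rank $1$ over $O_{L_a}$. Let $Z_\alpha\in\fg_\alpha$ be the components of a generator. We claim that, up to a unit,
\begin{equation}\label{root product}
Z_\alpha\otimes Z_{-\alpha}=p^{(s_\alpha+\epsilon_\alpha)/[L_\alpha:L]}\,X_\alpha\otimes X_{-\alpha}.
\end{equation}
In each case, the bounds for a root and for its negative add up to $s_\alpha/[L_\alpha:L]$. The possible valuations of the coordinate form a coset of $[L_\alpha:L]^{-1}\ZZ$ which is symmetric about $0$. So either both bounds are attained, or the two excesses add up to $[L_\alpha:L]^{-1}$. This proves the claim.

We turn to the torus. Fix $\lambda\in\Sigma$ and put
$$
b_\lambda(u)=r_\lambda(u-\pi)\in\CT(W[u][1/\CE]).
$$
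A \emph{$\CT$-lattice} is a finite free $W$-module with an action of $\CT$.

\begin{lem}\label{minuscule}
Let $N$ be a $\CT$-lattice on which $\lambda$ has weights in $\{i,i+1\}$, and put $F_N=\CE^{-i}b_\lambda(u)$. Then $F_N$ and $\CE F_N^{-1}$ preserve $N[[u]]$. The kernel of $F_N$ modulo $\CE$ is $\Fil^{i+1}_\lambda N_O$, and its formation commutes with every base change of $O$. The map $\CE F_N^{-1}$ induces an isomorphism
$$
\coker(F_N)\lra\Fil^{i+1}_\lambda N_O,
$$
which is functorial in $N$.
\end{lem}

\begin{proof}
On the weight space of $\chi$, the map $F_N$ is multiplication by
$$
\prod_{\sigma:O\to\overline L}(u-\sigma\pi)^{\pair{\chi,\sigma\lambda}-i}.
$$
The set of weights is Galois stable, so every exponent is $0$ or $1$. Hence $F_N$ and $\CE F_N^{-1}$ have entries in $L[u]\cap W[u][1/\CE]=W[u]$. Setting $u=\pi$ gives the kernel. The isomorphism follows from $F_N\cdot\CE F_N^{-1}=\CE$. It shows that the cokernel is free over $O$, which gives the statement on base change.
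\end{proof}

\subsection{A versal family}

We now prove Theorem \ref{deformation}. After a $\varphi$-conjugation, we can assume that $b=\kappa\,b_\lambda(0)$ with $\kappa\in\CG(W)$. Choose a Borel subgroup over $L$ for which $\lambda$ is dominant, and let $\fn^-\subset\fn$ be the sum of the negative root lattices. The weights of $\lambda$ on $\fn^-$ lie in $\{-1,0\}$, and
\begin{equation}\label{negative}
\fl_O/\Fil^0_\lambda=\fn^-_O/\Fil^0_\lambda.
\end{equation}
By Nakayama's lemma, there are $Y_1,\dots,Y_d\in\fn^-$ which give a basis of this module. Put $R_0=O[[t_1,\dots,t_d]]$ and
$$
\gamma(t)=j\Big(1,\sum_it_iY_i\Big),\qquad B(u,t)=\kappa\,b_\lambda(u)\,\gamma(t)^{-1}.
$$
For a complete algebraically closed field $C$ over $O$, of either characteristic, we write $A=W(O_C^\flat)$ and let $\theta:A\to O_C$ be the usual map.

\subsubsection*{Construction of a map $R\to R_0$}

Take an affinoid perfectoid point of $\Spd R_0$. After a v-cover, we can choose compatible $p$-power roots $\pi^\flat$ and $t_i^\flat$ of $\pi$ and $t_i$. They are topologically nilpotent, hence divisible by a common pseudo-uniformizer $\varpi$, and we can take $\xi=\CE([\pi^\flat])$. Then
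$$
B=B([\pi^\flat],[t^\flat])
$$
is congruent to $b$ modulo $[\varpi]$. At a geometric point of characteristic $0$ we have $b_\lambda([\pi^\flat])\in\lambda(\xi)T(B_\dR^+)$, and at one of characteristic $p$ we have $\pi^\flat=0$. In both cases $B^{-1}$ gives a point of $\BM$. So $B\in\CL_b$, and we obtain a point of $\Spd R$.

We claim that this point is independent of the roots. This can be checked at geometric points $\Spa(C,O_C)$. In characteristic $p$ the roots are unique, so assume that $C$ has characteristic $0$. Let $\varepsilon\in O_C^\flat$ be a generator of $\ZZ_p(1)$, and put $\eta=[\varepsilon^{1/p}]-1$. Then $\varphi(\eta)A=\xi\eta A$ and $\theta(\eta)\neq0$.

We use the following observation. If $q\in\CG(A)$ and $q\equiv1\bmod\xi z$ with $\theta(z)\neq0$, then
\begin{equation}\label{conjugation}
BqB^{-1}\in\CG(A),\qquad BqB^{-1}\equiv1\bmod z .
\end{equation}
Indeed, $BqB^{-1}$ lies in $G(B_\dR^+)$ because $\lambda$ is minuscule. It also lies in $\CG(A[1/\xi])$, where it is $1$ modulo $z$. Now use $A[1/\xi]\cap B_\dR^+=A$ and $zA[1/\xi]\cap A=zA$.

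A second choice of roots changes $[\pi^\flat]$ and $[t_i^\flat]$ by multiples of $\xi\eta[\varpi]$. As $[\pi^\flat]-\pi$ divides $\xi$ in $O\otimes_WA$, the factor $b_\lambda$ is multiplied by an element of $\CT(A)$ which is $1$ modulo $\eta[\varpi]$. The factor $\gamma^{-1}$ is multiplied on the right by an element which is $1$ modulo $\xi\eta[\varpi]$. By \eqref{conjugation}, the new matrix is $h_0B$ with $h_0\in\CG(A)$ and $h_0\equiv1\bmod\eta[\varpi]$.

Define $h_{m+1}=B\varphi(h_m)B^{-1}$. By \eqref{conjugation} and induction, $h_m\in\CG(A)$ and $h_m\equiv1\bmod\eta[\varpi^{p^m}]$. So the product $h=h_0h_1h_2\cdots$ converges in $\Gamma(C)$, and it satisfies $h_0B=hB\varphi(h)^{-1}$. This proves the claim.

By descent we get a map $\Spd R_0\to\Spd R$. Both rings are normal and flat over $O$, so by \cite[Proposition 18.4.1]{SW} it comes from a morphism
$$
f:\Spf R_0\lra\Spf R .
$$
Let $s\in\CX(O)$ be the image of the section $t=0$.

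\subsubsection*{The derivative of $f$}

Over the rigid generic fiber of $\Spf R$, the framing in (F3) trivializes $\varphi^*\SP$ along the leg. By (F2), it gives a basis of global sections of $(H_N\otimes\CO\BB_\dR^+)^{\nabla=0}$ for every $N$. The push-forward of $\CO\BB_\dR$ to the \'etale site is $\CO$ \cite[Corollary 6.19]{Sch}. So the framing gives a horizontal section of the de Rham torsor.

Let us compute it along $f$. Put $\varphi(u)=u^p$ and $\varphi(t_i)=t_i^p$, and define
$$
\Psi(u,t)=\lim_{m\to\infty}\varphi(B)\cdots\varphi^m(B)\,\varphi^m(b)^{-1}\cdots\varphi(b)^{-1},\qquad B=B(u,t).
$$
Consider a closed polydisc with $|u|<|\pi|^{1/p}$ and $|t_i|<1$. On it the matrices $\varphi^m(B)^{\pm1}$, for $m\geq1$, are uniformly bounded, and $\varphi^m(B)-\varphi^m(b)=O(r^{p^m})$ for some $r<1$. Hence the limit exists there. It is a power series in $u^p$ and the $t_i^p$. By the uniqueness of $\Phi$, its value at $([\pi^\flat],[t^\flat])$ is $\varphi(\Phi)$.

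At a $C_p$-point with coordinates $t$, the trivialization of $\varphi^*\SP$ attached to $B$ gives a frame $\iota_t$. In this trivialization, the second lattice of (F2) is $\Xi=V\otimes B_\dR^+$, and the first one is
$$
B^{-1}\Xi=\gamma([t^\flat])\,\lambda(\xi)^{-1}\,\Xi .
$$
The first lattice is also $\Xi+\xi^{-1}\Fil^1$. So the Hodge filtration in the frame $\iota_t$ is $\gamma(t)\Fil_\lambda$. The horizontal frame is $\iota_t\circ\Psi(\pi,t)$, and in that frame the Hodge filtration is
$$
\Psi(\pi,t)^{-1}\,\gamma(t)\,\Fil_\lambda .
$$
The Kodaira--Spencer map is the derivative of this expression. As $\Psi$ involves only the $t_i^p$, its first derivatives vanish at $t=0$. Therefore, in the frame $\iota_0$, the Kodaira--Spencer map at $s$ gives
\begin{equation}\label{derivative}
df(\partial/\partial t_i)\longmapsto Y_i\bmod\Fil^0_\lambda .
\end{equation}
In particular, $df$ is injective at the origin of the generic fiber.

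\subsubsection*{The map $f$ is an isomorphism}

\begin{lem}\label{rigidity}
Let $C$ have either characteristic, and let $y$ be an $O_C$-point of $\Spf R_0$ such that $f(y)$ is the base change of $s$. Then $t_i(y)=0$ for all $i$.
\end{lem}

\begin{proof}
Choose roots $\pi^\flat$ and $t_i^\flat$ at $y$, and write $b_\lambda$ and $\gamma$ for the values at their Teichm\"uller lifts. By (F3), there is an $h\in\Gamma(C)$ with $\kappa b_\lambda=h\,\kappa b_\lambda\gamma^{-1}\varphi(h)^{-1}$. In other words,
$$
b_\lambda\,q\,b_\lambda^{-1}=\kappa^{-1}h\kappa,\qquad q=\varphi(h)\gamma .
$$
The ring $A$ is local, and $q$ and $\kappa^{-1}h\kappa$ reduce to $1$ in its residue field. So both lie in the big cell. Write $q=j(z,Y)$, and let $Y^-$ be the component of $Y$ in $\fn^-\otimes A$. By \eqref{cell}, $\Ad(b_\lambda)Y^-$ lies in $\fn^-\otimes A$. Thus $F_{\fn^-}Y^-\equiv0\bmod\xi$, and Lemma \ref{minuscule} gives
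$$
\theta(Y^-)\in(\Fil^0_\lambda\fn^-_O)\otimes_OO_C .
$$

Suppose that $h\equiv1\bmod[\varpi]$. Then $Y^-\equiv\sum_i[t_i^\flat]Y_i\bmod[\varpi^p]$. The $Y_i$ form a basis modulo $\Fil^0_\lambda$, so $\theta([\varpi^p])$ divides each $t_i(y)$. Equivalently, $\varpi^p$ divides each $t_i^\flat$. It follows that $q\equiv1\bmod[\varpi^p]$. Conjugating back, and using $[\varpi^p]A[1/\xi]\cap A=[\varpi^p]A$, we get $h\equiv1\bmod[\varpi^p]$. By induction, $t_i^\flat$ is divisible by every power of $\varpi$.
\end{proof}

Suppose that $R_0/\mathfrak m_RR_0$ had positive dimension. Then it would have a local homomorphism to $k[[z]]$ under which some $t_i$ is nonzero, against the lemma in characteristic $p$. Hence $R_0$ is finite over $R$. Both rings are domains of dimension $d+1$, so $R\to R_0$ is injective.

By the lemma in characteristic $0$, the fiber of $f$ over the generic point of $s$ is supported at $t=0$. It is reduced by \eqref{derivative}. Thus this fiber has length $1$, and $R_0$ has generic rank $1$ over $R$. As $R$ is normal, $R=R_0$.

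This proves the smoothness. In the frame $\iota_0$, we have already seen (1), while (2) is (F4) and (3) is \eqref{derivative}. The proof of Theorem \ref{deformation} is complete.

\section{Divisor over the integral model}\label{sec image}

In this section we prove the formula for $m(\lambda)$. After Theorem \ref{deformation}, the problem is one of linear algebra. Its difficulty is that $\Lambda$ and $\fl$ do not split under $\lambda$ when $T$ is ramified.

\subsection{Lattices with a torus action}

The following calculation is close in spirit to Colmez's calculation of the valuations of CM periods \cite{Col}.

Let $N$ be a $\CT$-lattice. It splits under $S$ as $N=\bigoplus_aN_a$. Let $N_\chi\subset N\otimes\overline L$ be the weight spaces of $T$. Choose lattices $J_\chi\subset\det N_\chi$ which are permuted by $\Gal(\overline L/L)$ and satisfy
$$
\bigotimes_{\chi|_S=a}J_\chi=\det N_a\otimes O_{\overline L}\qquad\text{for all }a .
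$$
To find them, choose one lattice in each Galois orbit, transport it, and rescale. For $\nu\in X_*(T)_\QQ$, define the \emph{averaged lattice}
$$
\ell^\av_N(\nu)=\bigotimes_\chi J_\chi^{\otimes\pair{\chi,\nu}}\subset\ell_N(\nu).
$$

Let $N'$ be a second $\CT$-lattice in the same space, with a choice $J'_\chi=p^{x(\chi)}J_\chi$. The function $x$ is Galois invariant, so $\sum x(\chi)\pair{\chi,\nu}=\sum x(\chi)\pair{\chi,\overline\nu}$. Since $\overline\nu\in X_*(S)_\QQ$, we obtain
\begin{equation}\label{change}
\ell^\av_{N'}(\nu)=p^{\sum_a[N_a:N'_a]\pair{a,\overline\nu}}\,\ell^\av_N(\nu).
\end{equation}
In particular, $\ell^\av_N(\nu)$ does not depend on the choice of the $J_\chi$.

Let $L'/L$ be a finite Galois extension splitting $T$, with uniformizer $\Pi$. Define a quadratic form on $X_*(T)_\QQ$ by
$$
Q_N(\nu)=\frac14\sum_{1\neq\sigma\in\Gal(L'/L)}v(\sigma\Pi-\Pi)\,\beta_N(\nu-\sigma\nu,\nu-\sigma\nu).
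$$
If $\tau\neq\tau'$ are $L$-embeddings into $L'$ of a field with uniformizer $\pi_1$, then
\begin{equation}\label{tate}
v(\tau\pi_1-\tau'\pi_1)=\sum_{\sigma\tau=\tau'}v(\sigma\Pi-\Pi).
\end{equation}
This is \cite[IV, \S1, Proposition 3]{Ser}, whose proof does not use that the subfield is Galois.

If $\lambda\in\Sigma$ has weights in $\{i,i+1\}$ on $N$, we also have the \emph{filtered lattice}
$$
\ell^\fil_N(\lambda)=\det(N_O)^{\otimes i}\otimes\det(\Fil^{i+1}_\lambda N_O)\subset\ell_N(\lambda).
$$

\begin{prop}\label{ramification}
In this situation, $\ell^\fil_N(\lambda)=p^{Q_N(\lambda)}\,\ell^\av_N(\lambda)$.
\end{prop}

\begin{proof}
First, we show that the statement depends only on $N\otimes L$. The group $\CT_k$ is commutative, so its simple representations have dimension $1$. Hence it is enough to compare $N$ with a $\CT$-lattice $N'\subset N$ of colength $1$. Let $a$ be the weight of $S$ on $N/N'$.

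The group $(\Res_{O/W}\Gm)_k$ is the product of $\Gm$ and a unipotent group. The restriction of $r_\lambda$ to $\Gm$ is $e\overline\lambda$, and the component of $u-\pi$ in $\Gm$ is $u$. Also $\CE\equiv u^e\bmod p$. So $F_N$ acts on $(N/N')[[u]]=k[[u]]$ as multiplication by $u^{e(\pair{a,\overline\lambda}-i)}$. By the snake lemma and Lemma \ref{minuscule}, the $O$-module $\Fil^{i+1}_\lambda N_O/\Fil^{i+1}_\lambda N'_O$ has length $e(\pair{a,\overline\lambda}-i)$. It follows that $\ell^\fil_{N'}(\lambda)=p^{\pair{a,\overline\lambda}}\ell^\fil_N(\lambda)$, which matches \eqref{change}.

Second, we compute with one lattice. Both sides are multiplicative in direct sums. So we may take $N=O_{L_1}$ for a field $L_1\subset L'$, with $T$ acting through a character defined over $L_1$. The weights $\chi_\tau$ are indexed by the embeddings $\tau:L_1\to L'$. Write $O_{L_1}=W[\pi_1]$ and $v_{\tau\tau'}=v(\tau\pi_1-\tau'\pi_1)$. Let $I$ be the set of $\tau$ with $\pair{\chi_\tau,\lambda}=i+1$. In the following sums, $(\tau,\tau')$ runs over ordered pairs with $\tau\neq\tau'$.

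Measure determinants in the coordinates given by the embeddings. By the Vandermonde formula, $\det N_O$ has valuation $\frac12\sum v_{\tau\tau'}$. We can therefore take $J_{\chi_\tau}$ of valuation $\frac12\sum_{\tau'}v_{\tau\tau'}$, which is half the valuation of the different. The quotient $N_O/\Fil_\lambda^{i+1}$ is the image of $N_O$ in the coordinates outside $I$, so its determinant has valuation $\frac12\sum_{\tau,\tau'\notin I}v_{\tau\tau'}$. Hence the valuation of $\det\Fil_\lambda^{i+1}N_O$ exceeds that of $\bigotimes_{\tau\in I}J_{\chi_\tau}$ by
$$
\frac12\sum_{\tau\in I,\,\tau'\notin I}v_{\tau\tau'}
=\frac14\sum_{\tau,\tau'}v_{\tau\tau'}\pair{\chi_\tau-\chi_{\tau'},\lambda}^2 .
$$
By \eqref{tate}, this is $Q_N(\lambda)$.
\end{proof}

\subsection{The multiplicities}

Let $Z$ have type $\lambda$. Choose $x\in Z(k)$ of type $\lambda$, and take the section $s$ and the frame of Theorem \ref{deformation}. The scheme $\CX$ is smooth at $x$, and $\psi$ is invertible on the generic fiber. So near $x$ the divisor of $\psi$ is a multiple of the special fiber, and we can compute it by pulling back along $s$. In the frame, $s^*\psi$ is the map \eqref{fiber map}. We write $\Lambda$ also for the $\CT$-lattice $\Lambda\otimes W$.

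\subsubsection*{The source}

The lattice $s^*\hodge$ is $\ell^\fil_\Lambda(\lambda)$. By Proposition \ref{ramification},
\begin{equation}\label{hodge lattice}
s^*\hodge=p^{Q_V(\lambda)}\,\ell^\av_\Lambda(\lambda).
\end{equation}
We claim that
\begin{equation}\label{center lattice}
s^*\big(\CD\otimes(\det\CH)^{\otimes1/2}\big)=p^{Q_V(\mu_Z)}\,\ell^\av_\Lambda(\mu_Z).
\end{equation}

The frame is $K$-linear, so $s^*\CH_\tau$ is the image $\Lambda_\tau$ of $\Lambda\otimes O_{C_p}$ in $V_\tau$. Let $v_\tau$ be the valuation of the different of $K/\QQ$ under $\tau$. Each $\Lambda_a$ is projective over $O_K\otimes W$, so
$$
\det\Lambda_a=\bigotimes_\tau p^{\,\mathrm{rank}(\Lambda_{a,\tau})v_\tau/2}\det\Lambda_{a,\tau}.
$$
Every weight space of $T$ lies in a single $V_\tau$. We can thus choose the $J_\chi$ so that their product over the weights in $\Lambda_{a,\tau}$ is the factor of index $\tau$. This gives
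$$
\ell^\av_\Lambda(\mu_Z)=(\det\Lambda)^{\otimes1/2}\otimes\bigotimes_\tau\big(p^{n_\tau v_\tau/2}\det\Lambda_\tau\big)^{\otimes(r_\tau-1/2)}.
$$
The involution of $K$ given by the polarization preserves $n_\tau$ and $v_\tau$, and changes $r_\tau$ into $1-r_\tau$. So the powers of $p$ cancel. Finally, $v(\fa_{\tau\tau'})$ is given by \eqref{tate} if $\tau$ and $\tau'$ are conjugate over $L$, and it is $0$ otherwise. Hence $v(\fr)=Q_V(\mu_Z)$, and \eqref{center lattice} follows.

The derived and central parts are orthogonal, so $Q_V(\lambda)=Q_V(\lambda_0)+Q_V(\mu_Z)$. By \eqref{ratio}, we have $c\,Q_V(\lambda_0)=Q_\fg(\lambda)$. Dividing \eqref{hodge lattice} by \eqref{center lattice}, we conclude that
\begin{equation}\label{source}
s^*(\hodge\otimes\CD^{-1})^{\otimes c}=p^{Q_\fg(\lambda)}\,\ell^\av_\Lambda(\lambda_0)^{\otimes c}.
\end{equation}

\subsubsection*{The target}

By Theorem \ref{deformation}(3) and \eqref{negative}, the lattice $s^*\omega_{\CX_U}$ is $\ell^\fil_{\fn^-}(\lambda)$. We have $2Q_{\fn^-}=Q_\fg$, so Proposition \ref{ramification} gives
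\begin{equation}\label{target}
s^*\omega_{\CX_U}^{\otimes2}=p^{Q_\fg(\lambda)}\bigotimes_{\pair{\alpha,\lambda}=1}J_{-\alpha}^{\otimes(-2)}.
\end{equation}
Here the $J_\alpha$ belong to $\fl$. The quadratic terms in \eqref{source} and \eqref{target} are the same.

As in the proof of the proposition, $J_\alpha$ is generated by $p^{\delta_\alpha/(2[L_\alpha:L])}Z_\alpha$. By \eqref{root product}, the lattice $J_\alpha\otimes J_{-\alpha}$ is generated by $p^{\Delta_\alpha}X_\alpha\otimes X_{-\alpha}$. Therefore division by \eqref{chevalley} maps
\begin{equation}\label{roots}
\ell^\av_\fl(\lambda_0)=\bigotimes_{\pair{\alpha,\lambda}=1}J_\alpha\otimes J_{-\alpha}^{-1}
\qquad\text{onto}\qquad
\bigotimes_{\pair{\alpha,\lambda}=1}p^{\Delta_\alpha}J_{-\alpha}^{\otimes(-2)}.
\end{equation}

\subsubsection*{The linear term}

For $\nu\in Y=X_*(T\cap G^\der)_\QQ$, define $\rho(\nu)\in\QQ$ by
$$
\psi_\nu\big(\ell^\av_\Lambda(\nu)^{\otimes c}\big)=p^{\rho(\nu)}\,\ell^\av_\fl(\nu).
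$$
By \eqref{source}, \eqref{target} and \eqref{roots}, the exponent that we want is $\sum_{\pair{\alpha,\lambda}=1}\Delta_\alpha+\rho(\lambda_0)$.

By Lemma \ref{normalization}, the function $\rho$ is linear and Galois invariant. So it is determined by its restriction to $X_*(S\cap G^\der)_\QQ$. It is also invariant under every element of $N_G(S)(L)$ which preserves $\Lambda$ and $\fl$.

Apply this to the pair $(\Lambda^0,\fl^0)$ in place of $(\Lambda,\fl)$. A special parahoric subgroup contains representatives of the whole relative Weyl group, and this group fixes no nonzero linear form. So the function for $(\Lambda^0,\fl^0)$ is $0$. Now \eqref{change} gives
$$
\rho(\nu)=\pair{\rho_\Lambda,\overline\nu}.
$$
This proves the formula for $m(\lambda)$.

\subsubsection*{Maximal level}

Return to the original group $U_p$, and suppose that $\rho\neq0$. Let $\mathfrak f$ be the facet of $\CG$ in the reduced building of $G_L$. The group $\breve U=U_p\,\CG(W)$ preserves $\mathfrak f$, $\Lambda$ and $\fl$. Since $\CG(W)$ is transitive on the apartments containing $\mathfrak f$, we have $\breve U=\CG(W)\breve N$ with $\breve N=\breve U\cap N_G(S)(L)$.

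The form $\rho$ is invariant under $\breve N$. It is invariant under Frobenius too, since all the data are defined over $\QQ_p$. Consider the half-line which starts at the barycenter of $\mathfrak f$, in the direction dual to $\rho$ under the Killing form. It is fixed by $\breve N$ and by Frobenius. The group $\breve N$ contains the reflections in all walls through $\mathfrak f$, so the half-line lies in the affine span of $\mathfrak f$. It thus meets the boundary of $\mathfrak f$ in a point fixed by $\breve U$ and by Frobenius.

The parahoric subgroup of $G(\QQ_p)$ at this point contains $\CG(\ZZ_p)$, is normalized by $U_p$, and does not preserve $\mathfrak f$. So $\CG(\ZZ_p)$ is not a maximal parahoric subgroup, and $U_p$ is not a maximal compact subgroup. This proves the second statement of Theorem \ref{KS}.

\begin{remark}
The stability of $\Lambda$ under $O_K$ was used only for $\CD$. Formula \eqref{hodge lattice} holds for every lattice stable under $\CG$. So if $\Lambda$ is replaced by any such lattice $\Lambda'$, then along $Z$ the Hodge bundle is multiplied by $p$ to the power $\sum_a[\Lambda_a:\Lambda'_a]\pair{a,\overline\lambda}$.
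\end{remark}

\section{The metrics}\label{sec metric}

We now prove the last statement of Theorem \ref{KS}. The normalization in Lemma \ref{normalization} makes it unnecessary to compute periods.

Fix $h\in X$ and a maximal torus $T\subset G_\RR$ through which $h$ factors. We work in a frame given by Betti cohomology, and the relevant cocharacter is $\mu=\mu_0+\mu_Z$. The spaces $V_\CC$ and $\fg^\der_\CC$ carry Hodge metrics, defined by the polarization and by the Killing form. Both metrics are invariant under complex conjugation. They are also invariant under the compact real form $G_c$ of $G^\der$ defined by the Cartan involution $\Ad\,h(i)$.

The group $T(\RR)$ acts by similitudes of these metrics, so the weight spaces are orthogonal. Thus $\ell_V(\nu)$ and $\ell_\fg(\nu)$ have metrics compatible with addition in $\nu$, and the function $\nu\mapsto\log\|\psi_\nu\|$ is linear on $Y$. Every element of $\CW$ has a representative in $G_c$, so this function is $\CW$-invariant. Hence it is $0$, and $\psi_{\mu_0}$ is an isometry for the Hodge metrics.

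It remains to identify the metrics on the two sides. For the source, we have
$$
\ell_V(\mu_0)=\det V^{1,0}\otimes(\det V_\CC)^{\otimes(-1/2)}\otimes\CD^{-1}.
$$
If $\eta$ is a nonzero holomorphic $g$-form, then $\eta\otimes(\eta\wedge\overline\eta)^{\otimes(-1/2)}$ has Hodge norm $1$. Up to sign, the trace map of algebraic de Rham cohomology is $(2\pi i)^{-g}\int$. So this element corresponds to
$$
\Big((2\pi i)^{-g}\int\eta\wedge\overline\eta\Big)^{-1/2}\,\eta\ \in\ \hodge,
$$
which has Faltings norm $1$.

For the target, take the $X_\alpha$ in the definition of the Petersson metric, and put $X_{-\alpha}=\overline X_\alpha$. The element $\bigotimes X_\alpha\otimes X_{-\alpha}^{-1}$ of $\ell_\fg(\mu_0)$ has Hodge norm $1$. Its quotient by \eqref{chevalley} is $\bigotimes X_{-\alpha}^{\otimes(-2)}$, which has Petersson norm $1$. So $\psi$ is an isometry.

At another complex embedding of $E$, the same argument applies to the conjugate Shimura datum, since \eqref{fiber map} is compatible with isomorphisms of fields and of pairs $(G,V)$. This completes the proof of Theorem \ref{KS}.

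\section{Examples and complements}\label{sec examples}

\subsection{Examples}

\begin{example}\label{ex quaternion}
Let $B$ be a totally indefinite quaternion algebra over a totally real field $F$. Let $G\subset B^\times$ be the group of elements with reduced norm in $\Gm$, acting on $V\simeq B$. Let $U$ be given by a maximal order. Then $n=1$, $c=2$, and $\CD$ is trivial.

There is one root with $\pair{\alpha,\lambda}=1$ for each embedding $F\to\overline L$, and $L_\alpha$ is generated by the image of $F$. We have $s_\alpha=0$, and $\epsilon_\alpha=1$ exactly when $B$ ramifies at the corresponding place. So the sum of the $\Delta_\alpha$ is $\ord_p(d_F)+\ord_p\mathrm N(d_B)$, where $d_F$ and $d_B$ are the discriminants. Hence over $\ZZ$,
$$
\psi(\hodge^{\otimes2})=d_F\,\mathrm N(d_B)\,\omega_{\CX_U}^{\otimes2}.
$$
For $F=\QQ$ this is \cite[Theorem 1.1]{Yua}. The map there agrees with $\psi$ up to sign, as both are isometries over a geometrically connected curve over $\QQ$.
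\end{example}

\begin{example}\label{ex PEL}
Suppose that $G$ splits over $L$ and that the level at $p$ is maximal. Then $m(\lambda)$ is the number of roots with $\pair{\alpha,\lambda}=1$ which are not roots of the reductive quotient.

A factor $\mathrm{Sp}_{2r}$ with reductive quotient $\GL_r$ contributes $\binom{j+1}2+\binom{r-j+1}2$, where $j$ is the number of positive coordinates of $\lambda_0$. If the reductive quotient is $\mathrm{Sp}_r\times\mathrm{Sp}_r$, it contributes $r^2/4$. A factor $\GL_r$ with reductive quotient $\prod_i\GL_{r_i}$ contributes
$$
q(r-q)-\sum_iq_i(r_i-q_i),\qquad q=\sum_iq_i,
$$
where $\lambda$ has $q_i$ coordinates equal to $1$ in the $i$-th block. With $q=r/2$ and equal blocks, these three counts give the coefficients in \cite[\S1.1]{Guo2}. To compare, one multiplies by half the degree of the division algebra, which accounts for the tensor power used there.
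\end{example}

\begin{example}
Let $K$ be imaginary quadratic of discriminant $-D$. Let $G$ be the group of similitudes of a hermitian space $V$ of signature $(r,s)$, with $0<r<s$ and $r+s$ odd. Then $c=r+s$, and $\CD$ is needed. Take $U_p$ hyperspecial for $p\nmid D$. For $p\mid D$, take the special parahoric subgroup whose reductive quotient has the divisible roots.

Let $p\mid D$ and $\delta=\ord_p(D)$. Among the $rs$ roots with $\pair{\alpha,\lambda}=1$, there are $r$ with divisible restriction, and they have $\Delta_\alpha=0$. There are $r$ with multipliable restriction, and they have $\Delta_\alpha=(\delta+(\delta-1)+1)/2=\delta$. The others have $\Delta_\alpha=\delta/2$. So over $O_K$, including the primes above $2$,
$$
\psi\big((\hodge\otimes\CD^{-1})^{\otimes(r+s)}\big)=D^{rs/2}\,\omega_{\CX_U}^{\otimes2}.
$$
\end{example}

\begin{example}
Consider the modular curve of level $\Gamma_0(p)$ with its universal elliptic curve. Here $c=4$, and we can take $\Lambda^0=\Lambda$. For a suitable root $a$, we have $\fl_a=\fl_a^0$ and $\fl_{-a}=p\fl^0_{-a}$. So $\rho_\Lambda=a$ and $m(\lambda)=1\pm1$. This agrees with the classical picture: the map to the curve of level $1$ is generically \'etale on one component, and has different $p$ on the other.
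\end{example}

\subsection{Heights}

Assume that $n=1$ and that $\CX_U$ is proper over $O_E$. For a hermitian $\QQ$-line bundle $\CL$ with ample generic fiber, put
$$
h(\CL)=\frac{\widehat\deg(\hat c_1(\CL)^{d+1})}{(d+1)\,[E:\QQ]\,\deg(c_1(\CL_E)^d)} .
$$

\begin{thm}\label{height}
Assume moreover that for every prime $\fp$ of $E$, the number $m(\lambda)$ takes a single value $m_\fp$ on the components above $\fp$. Then $\omega_{\CX_U}$ is a $\QQ$-line bundle, and
$$
h(\omega_{\CX_U})=\frac c2\,h(\hodge\otimes\CD^{-1})+\frac1{2[E:\QQ]}\sum_p\sum_{\fp\mid p}[E_\fp:\QQ_p]\,m_\fp\log p .
$$
\end{thm}

\begin{proof}
By Theorem \ref{KS} and normality, $\omega_{\CX_U}^{\otimes2}$ is isometric to the tensor product of $(\hodge\otimes\CD^{-1})^{\otimes c}$ with the pull-back of a hermitian $\QQ$-line bundle over $O_E$. The arithmetic degree of the latter is the double sum. Expanding the top self-intersection gives the formula.
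\end{proof}

\subsection{Arbitrary adjoint groups}

Finally, we drop the assumption \eqref{ratio}. Write $\fg^\der=\bigoplus_i\fg_i$ as a sum of $\QQ$-simple ideals. On each simple factor over $\overline\QQ$, the ratio of $\beta_\fg$ to $\beta_V$ is a positive rational number, as one sees by evaluating at a coroot. Galois conjugate factors thus have the same ratio. So $\beta_\fg=c_i\beta_V$ on $\fg_i$ for some $c_i\in\QQ_{>0}$. For a root $\alpha$ or $a$ of $\fg_i$, write $c_\alpha=c_a=c_i$.

The Kodaira--Spencer isomorphism gives a decomposition $T_{X_U/E}=\bigoplus_iT_i$. Put $\omega_i=\det T_i^\vee$, with the Petersson metric defined by the roots of $\fg_i$.

\begin{thm}\label{general}
Let $(G,X)$ be any Shimura datum of Hodge type. The above decomposition extends to the smooth locus of $\CX_U$, so that $\omega_{\CX_U}=\bigotimes_i\omega_i$ there. Over $X_U$ there is a canonical isometry
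$$
\hodge\otimes\CD^{-1}\lra\bigotimes_i\omega_i^{\otimes2/c_i}.
$$
Along a component of type $\lambda$ above $p\nmid n$, its image is $p^{m'(\lambda)}$ times the target, where
$$
m'(\lambda)=\sum_{\pair{\alpha,\lambda}=1}\frac{\Delta_\alpha}{c_\alpha}
+\sum_{a\in X^*(S)}[\Lambda^0_a:\Lambda_a]\pair{a,\overline\lambda_0}
-\sum_{a\ \mathrm{root}}\frac{[\fl^0_a:\fl_a]}{c_a}\pair{a,\overline\lambda_0}.
$$
At maximal level, the last two sums cancel.
\end{thm}

\begin{proof}
The lattice $\fn^-$ is the direct sum of its intersections $\fn^-_i$ with the $\fg_i\otimes L$. So by Theorem \ref{deformation}, the projectors onto the $T_i$ are integral along a section through every point of every $\CX_k^\lambda(k)$. These points are dense in $\CX_k$, so the projectors have no pole along any component. Hence the decomposition extends, and $s^*\omega_i=\ell^\fil_{\fn_i^-}(\lambda)$.

In \S\ref{sec map}, \S\ref{sec image} and \S\ref{sec metric}, take $c$-th roots, and replace $\ell_\fg(\nu)^{\otimes1/c}$ by $\bigotimes_i\ell_{\fg_i}(\nu)^{\otimes1/c_i}$. The assumption \eqref{ratio} was used twice: to match the characters before Lemma \ref{normalization}, and to match the quadratic terms in \eqref{source} and \eqref{target}. Both steps now follow from the identity $\beta_V=\sum_ic_i^{-1}\beta_{\fg_i}$ on $\fg^\der$. The other steps are unchanged.
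\end{proof}

\end{document}
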